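\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,dsfont,mathtools,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathds{R}}
\newcommand{\one}{\mathds{1}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\loc}{\mathrm{loc}}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\sgn}{sgn}
\numberwithin{equation}{section}

\begin{document}

\title[Rigidity of Sobolev Isometries]{An Elementary Proof of the Rigidity of
Isometries Between Sobolev Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Biegert and Nittka found conditions under which an isometry from
$W^{1,p}(\Omega_1)$ to $W^{1,p}(\Omega_2)$, or more generally an operator
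intertwining the $p$-Laplace forms, is induced by a local rigid motion.
We give a short proof of their theorem that uses no nonlinear regularity
theory, no capacities and no representation theorem. The proof also covers
$1<p<2$ and shows that their order boundedness hypothesis can be dropped.
\end{abstract}

\maketitle

\section{Introduction}

A map $\xi\colon Y\to X$ and a scalar function $g$ on $Y$ carry functions on
$X$ to functions on $Y$ by the rule $u\mapsto g\cdot(u\circ\xi)$. For many
function spaces these \emph{weighted composition operators} account for all
isometries, so that the norm remembers the underlying set. The classical
examples are the Banach--Stone theorem on surjective isometries of
$\mathrm{C}(X)$ and Lamperti's theorem~\cite{Lam58} on $L^p$, $p\neq2$.

For Sobolev spaces the answer depends on the norm. Diestel and
Koldobsky~\cite{DK06,Die09} worked with norms for which the space sits inside
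a scalar $L^p$-space, where Lamperti's theorem is available.
Hamad~\cite{Ham26} recently followed this route to determine all surjective
linear isometries of $W^{k,1}(\R^N)$. These norms are not rotation invariant.

The rotation invariant norm of $W^{1,p}$ was studied by Biegert and
Nittka~\cite{BN}. Their main theorem~\cite[Theorem~4.16]{BN} concerns
operators $T$ with $W^{1,p}_0(\Omega_2)\subset TW^{1,p}_0(\Omega_1)$ that are
isometric or, more generally, intertwine the weak forms of the equation
$\Delta_pu=|u|^{p-2}u$. Let $p>2$, or let $p=2$ and $N\ge2$. If $T$ is a
weighted composition operator, then $g=\pm1$ and $\xi$ is a rigid motion on
each component of $\Omega_2$. For $p>2$ the same holds for every order bounded
linear isometry. Their proof obtains $g$ and $\xi$ from Meyer's decomposition
theorem and Biegert's representation of lattice homomorphisms~\cite{Bie08}.
It shows that $g$ and $\xi$ are of class $\mathrm{C}^1$ by means of the
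regularity theory for the $p$-Laplacian, capacities and a strong maximum
principle. It then uses the second derivative of the norm for $p>2$, and
Liouville's theorem on conformal maps for $p=2$.

In this article we prove the theorem without any of these tools. Two
observations take their place. First, folding a bounded function repeatedly
makes it uniformly small without changing the length of its gradient. Together
with Rellich's theorem this produces $g$ and $\xi$. Second, we insert a pair
of periodic functions into the intertwining identity and average over their
phase. The result is an exact algebraic relation between $\nabla g$ and $\xi'$
at almost every point, and for $p\neq2$ it forces $\nabla g=0$. No regularity
is needed for this. The argument also settles two points left open
in~\cite{BN}: it applies to $1<p<2$, and it needs no order boundedness.

Several ingredients are borrowed. Proposition~\ref{prop:iso} is
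from~\cite{BN} and rests on Lamperti's argument. The exponential test
functions, the differential equations for $p=2$ and the argument for
injectivity and dense range also come from~\cite{BN}. Oscillating test
functions are the usual way to isolate the principal part of a differential
operator, and the passage from lattice to algebra homomorphisms is classical.
A chain rule for quotients like the one in Lemma~\ref{lem:nondeg} is used
in~\cite{Ham26}. Identity~\eqref{eq:flat} is the familiar statement that a
flat conformal metric has scalar curvature zero. The last step of
Proposition~\ref{prop:rigid} is the standard one, see for example~\cite{FJM02}.

Section~\ref{sec:pre} fixes the notation and lists the textbook facts we use.
In Section~\ref{sec:iso} we construct $g$ and $\xi$.
Section~\ref{sec:inter} proves the main result, Theorem~\ref{thm:main}, and
recovers the theorem of Biegert and Nittka as Corollary~\ref{cor:BN}. The
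remaining two sections are not needed for this. They derive the congruence of
the domains (Section~\ref{sec:cong}) and state the outcome for isometries
(Section~\ref{sec:app}).

\section{Preliminaries and Notation}\label{sec:pre}

Throughout, $1<p<\infty$, the sets $\Omega_1,\Omega_2\subset\R^N$ are
non-empty, bounded and open, and function spaces are real. We use the norm
$\|u\|^p=\int(|u|^p+|\nabla u|^p)$ on $W^{1,p}$, where $|\cdot|$ is the
euclidean norm of a vector or of any array. We write $\D(\Omega)$ for the test
functions, $W^{1,p}_0(\Omega)$ for their closure, and $W^{1,p}_c(\Omega)$ for
the Sobolev functions with compact support. For scalars and vectors $z$ let
$J(z)\coloneqq|z|^{p-2}z$, with $J(0)=0$, and put
\[
  \mathfrak a_i(u,v)\coloneqq
  \int_{\Omega_i}\bigl(J(u)\,v+J(\nabla u)\cdot\nabla v\bigr),\qquad i=1,2.
\]
This also makes sense for $u\in W^{1,p}_\loc$ and $v\in W^{1,p}_c$. A
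\emph{rigid motion} is an isometry of $\R^N$. A \emph{local rigid motion} on
$\Omega_2$ is a map that agrees with a rigid motion on each component.

We use the following standard facts; for the first three see~\cite[Chapter~2]{Zie89}.
\begin{enumerate}[(F1)]
\item The gradient of $u\in W^{1,p}$ vanishes almost everywhere on $\{u=0\}$,
  and $|u|\in W^{1,p}$ with $\bigl|\nabla|u|\bigr|=|\nabla u|$. The bounded
  functions form a dense subspace of $W^{1,p}$, which is an algebra.
\item A function in $W^{1,p}_\loc$ has a representative that is locally
  absolutely continuous on almost every line parallel to an axis. Its classical
  and weak partial derivatives agree almost everywhere.
\item (Rellich) For a ball $B$ the embedding $W^{1,p}(B)\subset L^p(B)$ is compact.
\item (Weyl) Distributional solutions of $\Delta v=0$ and of $\Delta v=v$ are smooth.
\end{enumerate}

\begin{definition}
An operator $T\colon W^{1,p}(\Omega_1)\to W^{1,p}_\loc(\Omega_2)$ is
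\emph{disjointness preserving} if $uv=0$ implies $Tu\cdot Tv=0$. It is a
\emph{weighted composition operator} if there are $g\colon\Omega_2\to\R$ and
$\xi\colon\Omega_2\to\Omega_1$ such that $Tu=g\cdot(u\circ\xi)$ almost
everywhere for every representative $u$ of an element of $W^{1,p}(\Omega_1)$.
\end{definition}

\begin{lemma}\label{lem:wco}
A weighted composition operator is linear, continuous and disjointness
preserving, and its weight is $T\one$.
\end{lemma}
\begin{proof}
Only continuity needs an argument. If $E\subset\Omega_1$ is a null set, then
$\one_E$ represents $0$, so $\{g\neq0\}\cap\xi^{-1}(E)$ is a null set. Hence
$T$ preserves convergence almost everywhere. It therefore has closed graph as
an operator into $W^{1,p}(B)$ for each ball $B\Subset\Omega_2$.
\end{proof}

\section{Isometries and Disjointness Preserving Operators}\label{sec:iso}

We begin by recalling two properties of isometries, compare
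\cite[Corollary~2.7 and Theorem~3.2]{BN}.

\begin{proposition}\label{prop:iso}
Let $T\colon W^{1,p}(\Omega_1)\to W^{1,p}(\Omega_2)$ be an isometry with
$T0=0$. Then $T$ is linear and $\mathfrak a_2(Tu,Tv)=\mathfrak a_1(u,v)$ for
all $u,v$. If $p\neq2$, then $T$ is disjointness preserving.
\end{proposition}
\begin{proof}
The norm is strictly convex, so metric midpoints are unique. Thus $T$
preserves midpoints and, being continuous, is linear. Differentiating
$\|Tu+sTv\|^p=\|u+sv\|^p$ at $s=0$ gives the identity for the forms.

For $p>2$ and vectors $x,y$, the parallelogram law and convexity give
\[
  |x+y|^p+|x-y|^p\ge2\bigl(|x|^2+|y|^2\bigr)^{p/2}\ge2|x|^p+2|y|^p,
\]
and the second inequality is strict unless $x=0$ or $y=0$. For $p<2$ the same
holds with both inequalities reversed. If $uv=0$, then
$\|u+v\|^p+\|u-v\|^p=2\|u\|^p+2\|v\|^p$ by (F1), and the same is then true of
$Tu$ and $Tv$. So equality holds almost everywhere for $(x,y)=(Tu,Tv)$ and for
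$(x,y)=(\nabla Tu,\nabla Tv)$. In particular $Tu\cdot Tv=0$.
\end{proof}

The next result replaces the representation theorems.

\begin{proposition}\label{prop:module}
Let $T\colon W^{1,p}(\Omega_1)\to W^{1,p}_\loc(\Omega_2)$ be linear,
continuous and disjointness preserving, and let $g\coloneqq T\one$. Then there
is a bounded measurable map $\xi\colon\Omega_2\to\R^N$ such that
\begin{equation}\label{eq:module}
  T(fu)=(f\circ\xi)\,Tu
  \qquad\text{for all $f\in\mathrm C^\infty(\R^N)$ and $u\in W^{1,p}(\Omega_1)$.}
\end{equation}
In particular $Tf=g\cdot(f\circ\xi)$.
\end{proposition}
\begin{proof}
Since $Tu^+\cdot Tu^-=0$, we have $\bigl|T|u|\bigr|=|Tu|$ for all $u$. Let
$|u|\le1$, and fold $u$ by setting
\[
  u_0\coloneqq u,\qquad u_{n+1}\coloneqq|u_n|-2^{-n-1}.
\]
Then $|u_n|\le2^{-n}$ and $|\nabla u_n|=|\nabla u|$. So $u_n\to0$ weakly in
$W^{1,p}(\Omega_1)$, and $Tu_n\to0$ in $L^p_\loc(\Omega_2)$ by (F3). On the
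other hand,
\[
  |Tu_n|=\bigl|T|u_n|\bigr|\le|Tu_{n+1}|+2^{-n-1}|g|,
\]
whence $|Tu|\le|Tu_n|+|g|$ for all $n$. Thus $|Tu|\le|g|$.

For $u$ in $\mathcal A\coloneqq W^{1,p}(\Omega_1)\cap L^\infty(\Omega_1)$ we
can therefore write $Tu=g\,Su$, where $S\colon\mathcal A\to
L^\infty(\{g\neq0\})$ is a linear contraction for the supremum norms with
$S\one=\one$. It is positive, because $0\le u\le1$ implies $|1-Su|\le1$. Hence
$S|u|=|Su|$. Consequently $S(\psi\circ u)=\psi\circ Su$ for every linear
combination $\psi$ of the functions $1$, $t$ and $|t-s|$, $s\in\R$. These
approximate $t^2$ uniformly on bounded intervals, so $S(u^2)=(Su)^2$. By
polarization $S$ is multiplicative.

Put $\xi_j\coloneqq Sx_j$ on $\{g\neq0\}$ and $\xi_j\coloneqq0$ elsewhere. Then
$Sf=f\circ\xi$ for polynomials $f$, and by the Weierstrass theorem for all
smooth $f$. This proves~\eqref{eq:module} for $u\in\mathcal A$, and
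$\mathcal A$ is dense.
\end{proof}

\begin{remark}
Since $S$ is positive, $|u|\le v$ implies $|Tu|\le|Tv|$, first for bounded
functions and then, by truncation, in general. So for $1<p<\infty$, $p\ne2$,
every linear isometry is order bounded into $L^p(\Omega_2)$. For these $p$
this answers the question raised before Theorem~3.4 in~\cite{BN}.
\end{remark}

\section{Intertwining Operators}\label{sec:inter}

We consider operators $T\colon W^{1,p}(\Omega_1)\to W^{1,p}_\loc(\Omega_2)$
with the following properties.
\begin{enumerate}
\item[(H1$'$)] $T$ is linear, continuous and disjointness preserving.
\item[(H2)] $\mathfrak a_2(Tu,Tv)=\mathfrak a_1(u,v)$ whenever
  $u\in W^{1,p}(\Omega_1)$, $v\in W^{1,p}_0(\Omega_1)$ and $Tv\in W^{1,p}_c(\Omega_2)$.
\item[(H3)] $W^{1,p}_0(\Omega_2)\subset TW^{1,p}_0(\Omega_1)$.
\end{enumerate}
The last two are the hypotheses of the same names in~\cite{BN}. Their (H1)
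asks for a weighted composition operator with $\mathrm C^1$ data, which
implies (H1$'$) by Lemma~\ref{lem:wco}.

Up to Theorem~\ref{thm:main} we assume all three properties and take $g$ and
$\xi$ from Proposition~\ref{prop:module}. The letter $\eta$ denotes an
arbitrary function in $\D(\Omega_2)$, and $\phi\in W^{1,p}_0(\Omega_1)$ is
chosen by (H3) such that $T\phi=\eta$.

\begin{lemma}\label{lem:nondeg}
Almost everywhere, $g\neq0$ and $\xi\in\Omega_1$. Let $h\coloneqq\nabla g/g$,
and let $\xi'$ be the matrix with rows $(\nabla Tx_j-\xi_j\nabla g)/g$. Then
\begin{equation}\label{eq:chain}
  \nabla T(fu)=(f\circ\xi)\,\nabla Tu+Tu\;\xi'^{\,\top}(\nabla f\circ\xi)
\end{equation}
for $f$ and $u$ as in~\eqref{eq:module}, and $\xi'\neq0$ almost everywhere.
\end{lemma}
\begin{proof}
Choose $\phi_n\in\D(\Omega_1)$ converging to $\phi$. Then
$T\phi_n=g\cdot(\phi_n\circ\xi)$ converges to $\eta$ in $W^{1,p}_\loc$. These
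functions vanish on $\{g=0\}\cup\{\xi\notin\Omega_1\}$. Hence so does every
$\eta$, and this set is null.

Take the representatives (F2) of $g$, $Tx_j$, $Tu$ and $T(fu)$, and represent
$\xi_j$ by the quotient $Tx_j/g$. On almost every line parallel to an axis, the
two sides of~\eqref{eq:module} are continuous on the relatively open set
$\{g\neq0\}$, and so agree there. Differentiating along these lines
gives~\eqref{eq:chain}, with $\xi'$ the matrix of partial derivatives of $\xi$.

On $Z\coloneqq\{\xi'=0\}$ formula~\eqref{eq:chain} yields
$\nabla T\phi_n=h\,T\phi_n$. Hence $\nabla\eta=h\eta$ almost everywhere on $Z$
for every $\eta$. Comparing this equation for $\eta$ and for $y_1\eta$ shows
that $\eta=0$ almost everywhere on $Z$. So $Z$ is null.
\end{proof}

For a unit vector $\omega\in\R^N$ we write
\[
  \ell(x)\coloneqq\omega\cdot x,\qquad w\coloneqq\omega\cdot\xi,\qquad
  b=b_\omega\coloneqq\xi'^{\,\top}\omega .
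\]
The function $w$ is bounded, so~\eqref{eq:chain} shows that $gb$ and $\eta b$
belong to $L^p_\loc$. Given $f,k\in\mathrm C^\infty(\R)$, we apply (H2) to
\[
  u=\e^{f\circ\ell},\qquad v=u^{1-p}\,(k\circ\ell)\,\phi .
\]
This is allowed, since $Tv=\e^{(1-p)f\circ w}(k\circ w)\eta$ has compact
support. By~\eqref{eq:chain} we have $\nabla Tu=Tu\,(h+(f'\circ w)b)$. The
exponentials cancel, and we obtain
\begin{equation}\label{eq:master}
\begin{aligned}
  &\int_{\Omega_1}\Bigl\{k\phi+J(f'\omega)\cdot
     \bigl[k\nabla\phi+(k'-(p-1)f'k)\,\phi\,\omega\bigr]\Bigr\}\\
  &\qquad=\int_{\Omega_2}J(g)\Bigl\{k\eta+J(h+f'b)\cdot
     \bigl[k\nabla\eta+(k'-(p-1)f'k)\,\eta\,b\bigr]\Bigr\}.
\end{aligned}
\end{equation}
Here $f',k,k'$ are evaluated at $\ell$ on the left and at $w$ on the right.
The second integrand is dominated by
$C(|g|+|\nabla g|+|gb|)^{p-1}(|\eta|+|\nabla\eta|+|\eta b|)\in L^1$, where $C$
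depends only on $p$ and on bounds for $f'$, $k$ and $k'$.

The following proposition is the heart of the proof.

\begin{proposition}\label{prop:average}
There is a measurable function $c>0$ such that, almost everywhere,
$|b_\omega|=c$ for all unit vectors $\omega$. It satisfies
\begin{equation}\label{eq:density}
  \int_{\Omega_1}\phi=\int_{\Omega_2}J(g)\,c^p\,\eta .
\end{equation}
If $p\neq2$, then $\nabla g=0$.
\end{proposition}
\begin{proof}
Let $s>0$. In~\eqref{eq:master} take $k(t)=\sin(t+\theta)$ and $f=k/s$, and
integrate over $\theta\in[0,2\pi]$, using Fubini's theorem. By periodicity the
shifts by $\ell$ and $w$ drop out. Each term containing the factor $k$ has the
form $\sin\theta\cdot\Phi(\cos\theta)$ and integrates to zero. Only the two
terms with $k'$ remain. After multiplication by $s^{p-1}$ they read
\begin{equation}\label{eq:averaged}
  \kappa\int_{\Omega_1}\phi=\int_{\Omega_2}J(g)\,M(sh,b_\omega)\,\eta,
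\end{equation}
where $\kappa\coloneqq\int_0^{2\pi}|\cos\theta|^p\,d\theta$ and
\[
  M(z,b)\coloneqq\int_0^{2\pi}J(z+b\cos\theta)\cdot b\cos\theta\;d\theta .
\]
The left side of~\eqref{eq:averaged} involves neither $s$ nor $\omega$, and
$\eta$ is arbitrary. So the functions $M(sh,b_\omega)$ for any two choices of
$(s,\omega)$ agree almost everywhere. Since $M$ is continuous, a countable
dense set of choices shows that at almost every point $M(sh,b_\omega)$ is
independent of $(s,\omega)$. Letting $s\to0$ we find
\begin{equation}\label{eq:const}
  M(sh,b_\omega)=M(0,b_\omega)=\kappa\,|b_\omega|^p\qquad\text{for all $s>0$.}
\end{equation}
Thus $c\coloneqq|b_\omega|$ does not depend on $\omega$. It is positive because
$\xi'\neq0$, and \eqref{eq:averaged} becomes~\eqref{eq:density}.

Now consider such a point at which $h\neq0$. The map $J$ is differentiable at
$h$, and $J'(h)$ is symmetric with eigenvalues in
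$\{|h|^{p-2},(p-1)|h|^{p-2}\}$, hence positive definite. As $s\to\infty$,
\[
  M(sh,b)=s^{p-1}\int_0^{2\pi}J\Bigl(h+\frac{b\cos\theta}{s}\Bigr)\cdot b\cos\theta\;d\theta
  =s^{p-2}\bigl(\pi\,b\cdot J'(h)b+o(1)\bigr).
\]
Since $b\neq0$, this is compatible with~\eqref{eq:const} only if $p=2$.
\end{proof}

For $p=2$ the equation is linear, and a direct computation gives the same
conclusion.

\begin{proposition}\label{prop:p2}
If $p=2$ and $N\ge2$, then $\nabla g=0$.
\end{proposition}
\begin{proof}
Since $\mathfrak a_1(\e^\ell,\phi)=0$, the function
$v_\omega\coloneqq T\e^\ell=g\,\e^{w}$ solves $\Delta v=v$ by (H2). So it is
smooth by (F4), and it is non-zero almost everywhere. From
\[
  g=\sgn(v_\omega)\sqrt{v_\omega v_{-\omega}},\qquad
  2\,\omega\cdot\xi=\log(v_\omega/v_{-\omega}),
\]
applied to the coordinate vectors, and from Lemma~\ref{lem:nondeg} we get an
open set $V\subset\Omega_2$ of full measure on which $g$ and $\xi$ are smooth,
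$g\neq0$ and $c>0$. We compute on $V$. The sum and the difference of the
equations $\Delta v_{\pm\omega}/v_{\pm\omega}=1$ give
\begin{equation}\label{eq:p2}
  \diver h+|h|^2=\frac{\Delta g}{g}=1-c^2,\qquad\Delta\xi=-2\,\xi'h .
\end{equation}

The matrix $\xi'/c$ is orthogonal, so
$\partial_i\xi\cdot\partial_j\xi=c^2\delta_{ij}$. Put $\lambda\coloneqq\log c$.
Differentiating this relation and permuting the indices, we obtain
\[
  \partial_i\partial_j\xi\cdot\partial_k\xi
  =c^2(\delta_{jk}\,\partial_i\lambda+\delta_{ik}\,\partial_j\lambda-\delta_{ij}\,\partial_k\lambda).
\]
As the vectors $\partial_k\xi/c$ form an orthonormal basis,
\begin{equation}\label{eq:second}
  \Delta\xi=(2-N)\,\xi'\,\nabla\lambda,\qquad|\xi''|^2=(3N-2)\,c^2|\nabla\lambda|^2 .
\end{equation}
By the product rule every smooth map satisfies
\[
  \tfrac12\Delta|\xi'|^2-\diver(\xi'^{\,\top}\Delta\xi)=|\xi''|^2-|\Delta\xi|^2 .
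\]
Here the left side equals
$(N-1)\Delta(c^2)=(N-1)c^2(2\Delta\lambda+4|\nabla\lambda|^2)$, and the right
side equals $(N-1)(6-N)c^2|\nabla\lambda|^2$. Since $N\ge2$, it follows that
\begin{equation}\label{eq:flat}
  2\Delta\lambda+(N-2)|\nabla\lambda|^2=0 .
\end{equation}
Comparing the expressions for $\Delta\xi$ in~\eqref{eq:p2}
and~\eqref{eq:second} gives $h=\frac{N-2}{2}\nabla\lambda$. Hence
$\diver h+|h|^2=0$ by~\eqref{eq:flat}, and $c=1$ by~\eqref{eq:p2}. So
$\lambda=0$ and $h=0$ on $V$.
\end{proof}

\begin{proposition}\label{prop:rigid}
If $\nabla g=0$, then $\xi$ agrees almost everywhere with a local rigid motion.
\end{proposition}
\begin{proof}
Now $g$ is a non-zero constant on each component, so $h=0$ and
$\xi_j=Tx_j/g\in W^{1,p}_\loc$. For $k=1$ and $f=0$,
formula~\eqref{eq:master} says that $\int\phi=\int J(g)\eta$.
With~\eqref{eq:density} this gives $c=1$, so $\xi'$ is orthogonal. For $k=1$
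and $f(t)=t$, since $\int\nabla\phi=0$ and $|b|=1$, it says that
\[
  (2-p)\int_{\Omega_1}\phi=\int_{\Omega_2}J(g)\bigl((2-p)\eta+\nabla w\cdot\nabla\eta\bigr).
\]
Hence $\int J(g)\nabla w\cdot\nabla\eta=0$. Thus $\xi$ is harmonic, and smooth
by (F4). Finally $|\xi'|^2=N$ gives $0=\Delta|\xi'|^2=2|\xi''|^2$. So on each
component $\xi$ is affine with orthogonal linear part.
\end{proof}

We can now assemble the main result.

\begin{theorem}\label{thm:main}
Let $T$ satisfy {\upshape(H1$'$), (H2)} and {\upshape(H3)}. Assume that
$(p,N)\neq(2,1)$ or that $T\one$ is locally constant. Then there are an
injective local rigid motion $\xi\colon\Omega_2\to\overline\Omega_1$ with dense
range and a locally constant function $g$ with $|g|=1$ such that
\[
  Tu=g\cdot(u\circ\xi)\quad\text{almost everywhere, for every $u\in W^{1,p}(\Omega_1)$.}
\]
\end{theorem}
\begin{proof}
By Propositions~\ref{prop:average}--\ref{prop:rigid}, $g$ is locally constant
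and we may take $\xi$ to be a local rigid motion. In particular, preimages of
null sets are null. By Lemma~\ref{lem:nondeg}, $g$ has no zero and
$\xi\in\Omega_1$ almost everywhere, so $\xi(\Omega_2)\subset\overline\Omega_1$.

The formula for $Tu$ holds on $\D(\Omega_1)$, and hence by continuity on
$W^{1,p}_0(\Omega_1)$. For general $u$ and $f\in\D(\Omega_1)$ we get
from~\eqref{eq:module} that
\[
  (f\circ\xi)\,Tu=T(fu)=(f\circ\xi)\;g\cdot(u\circ\xi).
\]
Countably many sets $\{f\neq0\}$ cover $\Omega_1$, so the formula holds for $u$.

If two distinct points had the same image under $\xi$, then so would two
disjoint balls $B_1$ and $B_2$ around them. Every $Tu$ vanishing on $B_2$ would
then vanish on $B_1$, contrary to (H3). Thus $\xi$ is injective.

Finally, let $v\in\D(\Omega_1)$, $v\neq0$. By (H2), $\|Tv\|=\|v\|$ whenever
$Tv$ has compact support. In particular $Tv\neq0$, so $\xi$ has dense range.
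Given a component $G$ of $\Omega_2$, choose $v$ with support in the non-empty
open set $\Omega_1\cap\xi(G)$. Then $Tv$ has compact support in $G$, and
$\|Tv\|=|g_G|\,\|v\|$, where $g_G$ is the value of $g$ on $G$. So $|g|=1$.
\end{proof}

\begin{corollary}\label{cor:BN}
Let $T\colon W^{1,p}(\Omega_1)\to W^{1,p}_\loc(\Omega_2)$ satisfy
{\upshape(H3)}. The conclusion of Theorem~\ref{thm:main} holds in each of the
following cases.
\begin{enumerate}[\upshape(i)]
\item $T$ is a weighted composition operator with locally constant weight and
  satisfies {\upshape(H2)}.
\item $(p,N)\neq(2,1)$, and $T$ is a weighted composition operator that
  satisfies {\upshape(H2)} or is an isometry into $W^{1,p}(\Omega_2)$.
\item $p\neq2$, and $T$ is an isometry into $W^{1,p}(\Omega_2)$ with $T0=0$.
\end{enumerate}
\end{corollary}
\begin{proof}
Lemma~\ref{lem:wco} and Proposition~\ref{prop:iso} supply (H1$'$) and (H2).
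\end{proof}

This contains all of~\cite[Theorem~4.16]{BN}. Premise (a) there is (i) with
$\mathrm C^1$ data, premises (b)--(e) are (ii) with $p\ge2$, and premise (f) is
(iii) with $p>2$ and $T$ order bounded. The case $(p,N)=(2,1)$ must be
excluded in Theorem~\ref{thm:main} unless the weight is locally constant,
see~\cite[Example~4.8]{BN}.

\section{Congruence of the Domains}\label{sec:cong}

For completeness we also derive the congruence results, compare
\cite[Theorems~5.7 and~5.9]{BN}. Capacity enters their statements. The
$p$-capacity of $E\subset\R^N$ is the infimum of $\|f\|^p$ over all
$f\in W^{1,p}(\R^N)$ with $f\ge1$ near $E$. It is countably
subadditive~\cite[\S2.1]{MZ97}, and sets of capacity zero are called
\emph{polar}. An open set $\Omega$ is \emph{regular in $p$-capacity} if
$B\setminus\Omega$ is not polar for any ball $B$ centered on $\partial\Omega$.
Functions in $W^{1,p}_0$ are extended by zero. The following lemma is standard.

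\begin{lemma}\label{lem:polar}
Let $G,H\subset\R^N$ be open. If every function in $\D(G)$ agrees on $G$ with a
function in $W^{1,p}_0(H)$, then $G\setminus H$ is polar.
\end{lemma}
\begin{proof}
Let $K\subset G\setminus H$ be compact, and let $\psi\in\D(G)$ equal $1$ near
$K$. Choose $\psi_n\in\D(H)$ with $\psi_n\to\psi$ in $W^{1,p}(G)$. Then
$\psi(\psi-\psi_n)$ equals $1$ near $K$ and tends to $0$ in $W^{1,p}(\R^N)$.
So $K$ is polar, and $G\setminus H$ is a countable union of such sets.
\end{proof}

\begin{theorem}\label{thm:cong}
Let $T$ satisfy {\upshape(H3)} and the conclusion of Theorem~\ref{thm:main},
and let $\Omega_1$ be regular in $p$-capacity. Then $\xi$ is a bijection from
$\Omega_2$ onto $\Omega_1$, provided that
\begin{enumerate}[\upshape(a)]
\item $\Omega_2$ is connected and is the interior of its closure; or
\item $\Omega_2$ is regular in $p$-capacity and $T$ maps $W^{1,p}_0(\Omega_1)$
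  bijectively onto $W^{1,p}_0(\Omega_2)$.
\end{enumerate}
\end{theorem}
\begin{proof}
The set $U\coloneqq\xi(\Omega_2)$ is open, and $\overline U=\overline\Omega_1$.
The map $v\mapsto g\cdot(v\circ\xi)$ identifies $W^{1,p}(U)$ isometrically with
$W^{1,p}(\Omega_2)$, and $\D(U)$ with $\D(\Omega_2)$. It turns $T$ into
restriction to $U$. By (H3) and Lemma~\ref{lem:polar}, $U\setminus\Omega_1$ is
polar. Regularity of $\Omega_1$ then shows that $U$ misses $\partial\Omega_1$,
so $U\subset\Omega_1$.

In case (a), $U$ is congruent to $\Omega_2$. It is therefore the interior of
$\overline\Omega_1$, which contains $\Omega_1$.

In case (b), $T$ maps the subspace $W^{1,p}_0(U)$ of $W^{1,p}_0(\Omega_1)$ onto
$W^{1,p}_0(\Omega_2)$, so $W^{1,p}_0(U)=W^{1,p}_0(\Omega_1)$. Let
$B\subset\Omega_1$ be a ball with center $z$, and let $H$ be a component of $U$
that meets $B$. Multiplication by $\one_H$ commutes with $\nabla$ on $\D(U)$
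and maps $\D(U)$ into $\D(H)$. By density,
\[
  \one_H\psi\in W^{1,p}_0(H)\quad\text{and}\quad
  \nabla(\one_H\psi)=\one_H\nabla\psi\qquad\text{for all $\psi\in\D(B)$.}
\]
Hence $\one_H$ has weak gradient zero in $B$, and so equals $1$ almost
everywhere there. Thus $z\in\overline H$, and $B\setminus H$ is polar by
Lemma~\ref{lem:polar}. But $H$ is congruent to a component of $\Omega_2$, and
components inherit regularity in $p$-capacity. So $z\notin\partial H$, and
$z\in H\subset U$.
\end{proof}

\section{Applications}\label{sec:app}

For isometries the preceding results take the following form, which contains
Theorems~6.1, 6.2, 6.4 and~6.5 of~\cite{BN}.

\begin{theorem}
Let $T\colon W^{1,p}(\Omega_1)\to W^{1,p}(\Omega_2)$ be an isometry with $T0=0$
and $W^{1,p}_0(\Omega_2)\subset TW^{1,p}_0(\Omega_1)$. If $p=2$, assume also
that $N\ge2$ and that $T$ is a lattice homomorphism. Then
$Tu=g\cdot(u\circ\xi)$ as in Theorem~\ref{thm:main}, with $g=1$ if $T$ is a
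lattice homomorphism. Suppose moreover that $\Omega_1$ is regular in
$p$-capacity.
\begin{enumerate}[\upshape(a)]
\item If $\Omega_2$ is connected and is the interior of its closure, then
  $\Omega_1$ and $\Omega_2$ are congruent.
\item If $\Omega_2$ is regular in $p$-capacity and
  $TW^{1,p}_0(\Omega_1)=W^{1,p}_0(\Omega_2)$, then $\xi$ matches the components
  of $\Omega_2$ bijectively with congruent components of $\Omega_1$.
\end{enumerate}
\end{theorem}
\begin{proof}
A lattice homomorphism preserves disjointness and satisfies $T\one\ge0$. So in
all cases Proposition~\ref{prop:iso} gives (H1$'$) and (H2), and
Theorems~\ref{thm:main} and~\ref{thm:cong} apply.
\end{proof}

\end{document}
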